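\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\op}{\mathrm{op}}

\title{Optimal near-cloaking in the plane and the maximal order of Generalized Polarization Tensors vanishing structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine how well a planar inclusion can be cloaked by materials whose conductivity lies between $1/K$ and $K$. The core and the coating may have arbitrary smooth shapes. If the coating region is conformally equivalent to $\{1<|z|<R\}$, then for large $K$ the least possible perturbation of the Dirichlet-to-Neumann map lies between $\exp(-CR^{\kappa})$ and $\exp(-cR^{\kappa})$, and the highest order to which the Generalized Polarization Tensors (GPTs) can vanish lies between $cR^\kappa$ and $CR^\kappa$. Here $\kappa=K$ for anisotropic coatings and $\kappa=(K+1/K)/2$ for isotropic ones. The obstruction applies to every measurable coating and comes from the Schwarz lemma. The construction rests on $N$ concentric layers that cancel the first $N$ GPTs with conductivities bounded independently of $N$, in two and in three dimensions.
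\end{abstract}

\section{Introduction}

Let a core $D$ be compactly contained in a bounded domain $\Omega\subset\R^d$, and let $H$ be an entire harmonic function. The potential $u=u_H$ generated by $H$ solves
\begin{equation}\label{problem}
\begin{cases}
\nabla\cdot(\sigma\nabla u)=0&\text{in }\R^d,\\
(u-H)(x)=O(|x|^{1-d})&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The conductivity $\sigma$ is $1$ outside $\Omega$ and is a given constant $\sigma_c\ge0$ in $D$. In the coating $\Omega\setminus\overline D$ it is to be chosen so that the structure is as hard to detect as possible. The case $\sigma_c=0$ describes an insulated cavity, in which any object can be hidden. Unless stated otherwise, $d=2$.

The perfect cloak of Greenleaf, Lassas and Uhlmann \cite{GLU} has a degenerate conductivity. Kohn \textit{et al.} \cite{KSVW} regularized it by blowing up a ball of radius $\rho$, at the price of a visibility of order $\rho^d$. This leads to a basic question: how small can the visibility be if the eigenvalues of $\sigma$ must lie in $[1/K,K]$? In a planar annulus $\{1<|x|<R\}$, the map of \cite{KSVW} gives the order $K^{-2}$. Griesmaier and Vogelius \cite{GV} optimized over radial maps and reached exponentially small visibility, of order $R^{-2K}$ in our notation. Nonradial maps were studied by Capdeboscq and Vogelius \cite{CV}.

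Ammari \textit{et al.} \cite{AKLL} proposed to coat the small ball so that its Generalized Polarization Tensors (GPTs) vanish up to order $N$. This improves $\rho^2$ to $\rho^{2N+2}$; see also \cite{HV}. They left open the existence of such coatings. Sun and Deng \cite{SD} addressed that problem for concentric layers with prescribed radii, by fixed point and degree arguments. Gemida and Lim \cite{GL} turned GPTs vanishing structures into isotropic cloaking laminates. For noncircular cores there are results of first order \cite{KLS}, and of higher order under symmetry or smallness assumptions \cite{DLT}. For each fixed $N$, however, the visibility obtained from this scheme is still only exponentially small in $K$. To let $N$ grow with $K$, one must know what contrast is needed for order $N$.

Less is known about obstructions. The uniqueness theorems \cite{AP,ALP1,ALP2} explain why a perfect planar cloak has to degenerate, but they give no rate. The stability estimates of \cite{FP} assume an integral modulus of continuity, and so are not uniform over fine composites. Mandache's examples \cite{Ma} show that oscillating perturbations can be exponentially hard to see, but they do not concern a prescribed core. To our knowledge, the optimal dependence on $K$ was not known even for concentric disks.

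In this paper we answer the question in the plane. The optimal visibility is \emph{doubly} exponentially small in $K$, and we find its logarithm up to a constant factor. The growth rate depends on the geometry only through the conformal modulus of the coating. We obtain the maximal order of GPTs vanishing with the same precision. There are two main steps. First, we cancel $N$ GPTs of a ball of radius $c/N$ by $N$ layers of small contrast, placed at Chebyshev nodes. Second, we show that a coating of visibility $\epsilon$ has zero-free exponential solutions up to frequencies of order $\log(1/\epsilon)$. By the Schwarz lemma, the core then has size $O(1/\log(1/\epsilon))$ in harmonic coordinates. This forces the coating to have a large electrical resistance.

Section 2 recalls the Dirichlet-to-Neumann (DtN) map and the GPTs, and Section 3 states the results. Sections 4 and 5 carry out the two steps just described. They are combined in Section 6. Section 7 contains complements on concentric disks and balls.

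\section{The DtN map and GPTs}

We identify $\R^2$ with $\CC$, and write $B_r=\{|x|<r\}$ and $\xi^\perp=(-\xi_2,\xi_1)$. Let $D\Subset\Omega$ be bounded simply connected domains with smooth boundaries, and let $A=\Omega\setminus\overline D$. There is a unique $R>1$ for which a conformal map
\[
\Phi:A\to\{1<|z|<R\}
\]
exists. The map is smooth up to the boundary, and we take $|\Phi|=1$ on $\partial D$.

A \emph{coating} is a measurable, bounded, uniformly positive definite, real symmetric matrix field $\sigma$ on $A$. We extend it by $\sigma_cI$ to $D$ and by $I$ to $\CC\setminus\Omega$. Put $E=\CC$ if $\sigma_c>0$ and $E=\CC\setminus\overline D$ if $\sigma_c=0$. In the second case, \eqref{problem} is posed in $E$ with zero flux on $\partial D$. The DtN map is the symmetric operator given by
\begin{equation}\label{DtN}
\langle\Lambda_\sigma f,f\rangle=\min\Big\{\int_{\Omega\cap E}\sigma\nabla u\cdot\nabla u:\ u\in H^1(\Omega\cap E),\ u|_{\partial\Omega}=f\Big\}.
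\end{equation}
We write $\Lambda_1$ for the DtN map of the Laplacian in the whole of $\Omega$. For entire harmonic functions $H,H'$ and a disk $B\supset\overline\Omega$, set
\[
M_\sigma(H,H')=\int_{\partial B}\big(H'\partial_\nu u_H-u_H\partial_\nu H'\big).
\]
For $H'=r^m\cos m\theta$, this is $-2\pi m$ times the coefficient of $r^{-m}\cos m\theta$ in $u_H-H$, and similarly for the sine. Hence the matrix entries of $M_\sigma$ are the contracted GPTs of \cite{AKLL}.

\begin{definition}
The \emph{visibility} of $\sigma$ is
\[
V(\sigma)=\sup_f\frac{|\langle(\Lambda_\sigma-\Lambda_1)f,f\rangle|}{\langle\Lambda_1f,f\rangle},
\]
where $f$ ranges over the nonconstant functions in $H^{1/2}(\partial\Omega)$. We call $\sigma$ \emph{$N$-GPTs vanishing} if $M_\sigma(H,H')=0$ for all harmonic polynomials $H,H'$ of degree at most $N$.
\end{definition}

The visibility is comparable to $\|\Lambda_\sigma-\Lambda_1\|_{H^{1/2}\to H^{-1/2}}$ and is conformally invariant. The GPTs vanishing property is invariant under translations and dilations. Neither $\Lambda_\sigma$ nor $M_\sigma$ changes under the push-forward
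\[
T_*\sigma=\frac{DT\,\sigma\,DT^{\mathsf T}}{\det DT}\circ T^{-1}
\]
by a bi-Lipschitz homeomorphism $T$ that is the identity outside $\Omega$. For two coatings $\sigma,\tilde\sigma$ of the same core, Green's formula gives
\begin{equation}\label{green}
M_{\tilde\sigma}(H,H')-M_\sigma(H',H)=\int_A(\tilde\sigma-\sigma)\nabla\tilde u_H\cdot\nabla u_{H'}.
\end{equation}
In particular $M_\sigma$ is symmetric. For a series $g=\sum_ng_nz^n$ we write $[g]^2=\sum_n|n||g_n|^2$.

\begin{lemma}\label{lem:energy}
Let $\Omega\subset B_1$ and $H=\re p$, with $p$ entire. Then \eqref{problem} has a unique solution. Outside $B_1$ it equals $\re(p+g_p)$, where $g_p$ is holomorphic and vanishes at infinity, and
\begin{equation}\label{energy}
\int_{B_1\cap E}\sigma\nabla u_H\cdot\nabla u_H=\pi\big([p]^2-[g_p]^2\big).
\end{equation}
Thus $[g_p]\le[p]$. If $\Omega=B_1$, then also $[g_p]\le V(\sigma)[p]$.
\end{lemma}

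\begin{proof}
Take the DtN maps on $B_1$. Let $h$ and $\phi$ be the traces of $H$ and $u_H-H$ on $\partial B_1$. Problem \eqref{problem} says that $\phi$ has mean zero and $\Lambda_\sigma(h+\phi)=\Lambda_1(h-\phi)$. This is uniquely solvable by the Lax--Milgram theorem. We have $\langle\Lambda_1h,h\rangle=\pi[p]^2$ and $\langle\Lambda_1\phi,\phi\rangle=\pi[g_p]^2$, so testing with $h+\phi$ gives \eqref{energy}. When $\Omega=B_1$, testing with $\phi$ gives
\[
\pi[g_p]^2\le\langle(\Lambda_\sigma+\Lambda_1)\phi,\phi\rangle=\langle(\Lambda_1-\Lambda_\sigma)h,\phi\rangle\le\pi V(\sigma)[p][g_p].\qedhere
\]
\end{proof}

For $K\ge1$, let $\mathcal A_K$ be the class of coatings with $K^{-1}I\le\sigma\le KI$ in $A$. Let $\mathcal I_K\subset\mathcal A_K$ be the class of isotropic, that is scalar, coatings. We pass from one class to the other by homogenization, as was done for cloaks in \cite{GKLU,FKR,GL}. A \emph{step function} is a function that is constant on each of finitely many disjoint open sets covering $A$ up to a null set.

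\begin{lemma}\label{lem:hom}
Let $\kappa=(K+1/K)/2$, and let $\sigma\in\mathcal A_\kappa$ equal $I$ near $\partial\Omega$. There are $\sigma^{(j)}\in\mathcal I_K$, each taking finitely many values, such that
\[
V(\sigma^{(j)})\to V(\sigma),\qquad M_{\omega\sigma^{(j)}}(H,H')\to M_{\omega\sigma}(H,H')
\]
for all $H,H'$ and every positive step function $\omega$ on $A$.
\end{lemma}

\begin{proof}
We use the following properties of $H$-convergence under fixed ellipticity bounds; see \cite{MT} and \cite[Chapter 1]{Al}. It is metrizable and local, and it follows from convergence almost everywhere. Fine laminates of scalar phases $H$-converge to the matrix that has the harmonic mean across the layers and the arithmetic mean along them. Finally, if $\sigma^{(j)}$ $H$-converges to $\sigma$, $u_j\rightharpoonup u$ in $H^1(A)$ and $\nabla\cdot(\sigma^{(j)}\nabla u_j)=0$, then $\sigma^{(j)}\nabla u_j\rightharpoonup\sigma\nabla u$ in $L^2(A)$.

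Consider a constant matrix with eigenvalues $\kappa^{-1}\le\lambda_1\le\lambda_2\le\kappa$. Choose $s\in[1,K]$ with $s+1/s=\lambda_2+1/\lambda_1$. Then $\lambda_2\in[1/s,s]$, and the laminate of $s$ and $1/s$ with arithmetic mean $\lambda_2$ has harmonic mean $\lambda_1$. Apply this to the averages of $\sigma$ over fine grids. A diagonal argument gives $\sigma^{(j)}\in\mathcal I_K$ that $H$-converge to $\sigma$ and equal $1$ in a fixed neighborhood of $\partial\Omega$. By locality, $\omega\sigma^{(j)}$ $H$-converges to $\omega\sigma$. By Lemma \ref{lem:energy} and the convergence of fluxes, the solutions of \eqref{problem} converge weakly in $H^1_{\rm loc}$. Hence the GPTs converge.

In the same way, $S_j=\Lambda_{\sigma^{(j)}}-\Lambda_\sigma$ tends to zero weakly. The difference of the two solutions with the same Dirichlet data is harmonic in a fixed collar and vanishes on $\partial\Omega$. So the $S_j$ are uniformly bounded from $H^{1/2}$ to $L^2$, which embeds compactly in $H^{-1/2}$. In particular $S_jg\to0$ in $H^{-1/2}$ for each $g$. If $f_j$ is bounded in $H^{1/2}$, then $S_jf_j$ is precompact in $H^{-1/2}$ and $\langle S_jf_j,g\rangle=\langle S_jg,f_j\rangle\to0$. Thus $\|S_j\|\to0$, and $V(\sigma^{(j)})\to V(\sigma)$.
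\end{proof}

\section{Main results}

\subsection{Optimal coatings in two dimensions}

To the two classes of materials we attach the exponents
\[
\kappa=K\quad\text{for }\mathcal A_K,\qquad\kappa=\frac12\Big(K+\frac1K\Big)\quad\text{for }\mathcal I_K.
\]

\begin{theorem}\label{th:main}
Let $\sigma_c\ge0$ and $\sigma_c\ne1$. There are constants $c,C,K_0>0$, depending only on $D$, $\Omega$ and $\sigma_c$, such that the following holds for each of the classes $\mathcal A_K$ and $\mathcal I_K$.
\begin{enumerate}
\item[(i)] For every $K\ge1$, every coating $\sigma$ in the class satisfies
\[
V(\sigma)\ge\exp(-CR^\kappa).
\]
If it is $N$-GPTs vanishing, then $N\le CR^\kappa$.
\item[(ii)] For every $K\ge K_0$, the class contains an $N$-GPTs vanishing coating $\sigma$ with
\[
N\ge cR^\kappa\qquad\text{and}\qquad V(\sigma)\le\exp(-cR^\kappa).
\]
\end{enumerate}
\end{theorem}

Solving for $K$ gives the required contrast up to an additive constant.

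\begin{corollary}
Under the same assumptions, the infimum of those $K$ for which an $N$-GPTs vanishing coating exists is
\[
\frac{\log N}{\log R}+O(1)\quad\text{in }\mathcal A_K,\qquad\frac{2\log N}{\log R}+O(1)\quad\text{in }\mathcal I_K,
\]
as $N\to\infty$. The infimum of those $K$ that allow visibility at most $\epsilon$ is given, as $\epsilon\to0$, by the same formulas with $\log(1/\epsilon)$ in place of $N$.
\end{corollary}

Part (i) follows from an inequality in which no ellipticity constant appears. Let $J=\nabla\log|\Phi|$, so that $\int_A|J|^2=2\pi\log R$, and define
\[
\mathcal E_1(\sigma)=\frac1{2\pi}\int_A\sigma^{-1}J\cdot J,\qquad
\mathcal E_2(\sigma)=\frac1{2\pi}\int_A\sigma J^\perp\cdot J^\perp,\qquad
\mathcal E=\min\{\mathcal E_1,\mathcal E_2\}.
\]

\begin{theorem}\label{th:lower}
Let $\sigma_c\ge0$ and $\sigma_c\ne1$. There is $C=C(D,\Omega,\sigma_c)$ such that every coating satisfies
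\[
\log\frac1{V(\sigma)}\le Ce^{\mathcal E(\sigma)},
\]
and every $N$-GPTs vanishing coating satisfies $N\log2\le Ce^{\mathcal E(\sigma)}$. For concentric disks and $\sigma_c=0$, one can take $C=24$.
\end{theorem}

\subsection{Concentric layers in two and three dimensions}

Let $d=2$ or $3$. Given radii $r_1>\dots>r_{N+1}>0$, consider the conductivity equal to $\sigma_0=1$ for $|x|>r_1$, to $\sigma_k$ for $r_{k+1}<|x|\le r_k$, and to $\sigma_c$ for $|x|\le r_{N+1}$. Such a structure is $N$-GPTs vanishing when $u_H=H$ outside it for all harmonic polynomials $H$ of degree at most $N$. For $d=2$ this agrees with the definition above.

\begin{theorem}\label{th:layers}
Let $d\in\{2,3\}$, $N\ge1$ and $\sigma_c\ge0$, and let
\[
r_k=\cos\frac{k\pi}{2N+1}\quad(1\le k\le N),\qquad 0<r_{N+1}=\rho\le\frac{10^{-5}}N.
\]
There are $\sigma_1,\dots,\sigma_N>0$ for which the structure is $N$-GPTs vanishing and
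\begin{equation}\label{decay}
|\log\sigma_k|\le\frac12\Big(\frac\rho{r_k}\Big)^{1/2},\qquad k=1,\dots,N.
\end{equation}
\end{theorem}

\begin{remark}
The constant $10^{-5}$ is not optimized, but the scale $1/N$ is sharp for $d=2$ and $\sigma_c=0$. Indeed, \eqref{decay} gives $\mathcal E\le\log(1/\rho)+2$, and then Theorem \ref{th:lower} gives $\rho\le C/N$. Existence for a small core, without an explicit dependence on $N$, is \cite[Theorem 4.2]{SD}.
\end{remark}

\section{$N$-GPTs vanishing structures with uniformly bounded conductivities}

As in \cite{SD}, we regard the equations as a perturbed Vandermonde system. We need norms in which the perturbation is small uniformly in $N$.

\subsection{Norms adapted to the Chebyshev nodes}

Put $\theta_k=k\pi/(2N+1)$, so that $r_k=\cos\theta_k$. On $\mathcal P=\operatorname{span}_{\R}\{r^2,r^4,\dots,r^{2N}\}$ use the norm
\[
\|P\|^2=\sum_{k=1}^N\tan^2\theta_k\,P(r_k)^2.
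\]
For a sequence $x=(x_n)_{n=1}^N$, let $\|x\|_*$ be the norm of the functional $r^{2n}\mapsto x_n$ on $\mathcal P$. Let $\|x\|_{\op}$ be the norm of the operator $r^{2n}\mapsto x_nr^{2n}$ on $\mathcal P$. Sequences are multiplied termwise, so
\[
\|xy\|_{\op}\le\|x\|_{\op}\|y\|_{\op},\qquad\|xy\|_*\le\|x\|_{\op}\|y\|_*.
\]
We denote a sequence by its $n$-th term when convenient.

\begin{lemma}\label{lem:norms}
\begin{enumerate}
\item[(a)] Every sequence has a unique representation $x_n=\sum_{k=1}^Ny_kr_k^{2n}$, and $\|x\|_*^2=\sum_ky_k^2\cot^2\theta_k$.
\item[(b)] $\|\lambda^{2n}\|_{\op}\le\lambda^{1/2}$ for $0<\lambda\le1$, and $\|(n+a)^{-1}\|_{\op}\le4/(4a+1)$ for $a\ge0$.
\item[(c)] $\|\rho^{2n}\|_*\le2\rho$ for $0<\rho\le1/2$.
\item[(d)] $r_N\ge1/(3N)$, and $\sum_{j\le k}\tan^2\theta_j\le9N/r_k$ for $k\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $P\mapsto(\tan\theta_k\,P(r_k))_k$ is an isometry of $\mathcal P$ onto $\R^N$. This gives (a).

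For $P\in\mathcal P$, the polynomial $P(r)/r$ is odd and has degree at most $2N-1$. Hence
\begin{equation}\label{sine}
\tan\theta\,P(\cos\theta)=\sum_{l=1}^Np_l\sin2l\theta
\end{equation}
for some real $p_l$. The discrete and the continuous orthogonality of the sines yield
\begin{equation}\label{quad}
\|P\|^2=\frac{2N+1}4\sum_{l=1}^Np_l^2=\frac{2N+1}\pi\int_0^1\frac{P(r)^2}{r^2}\sqrt{1-r^2}\,dr.
\end{equation}
For $0<\lambda\le1$,
\[
\int_0^1\frac{P(\lambda r)^2}{r^2}\sqrt{1-r^2}\,dr=\lambda\int_0^\lambda\frac{P(s)^2}{s^2}\sqrt{1-s^2/\lambda^2}\,ds\le\lambda\int_0^1\frac{P(s)^2}{s^2}\sqrt{1-s^2}\,ds.
\]
This is the first bound in (b). The second follows from $(n+a)^{-1}=2\int_0^1\lambda^{2n}\lambda^{2a-1}\,d\lambda$. By \eqref{sine}, \eqref{quad} and the Cauchy--Schwarz inequality, $|P(\rho)|\le\sqrt2\,\rho(1-\rho^2)^{-1/2}\|P\|$, which gives (c).

Finally, let $i_k=2N+1-2k$. Then $r_k=\sin\frac{\pi i_k}{2(2N+1)}$ lies between $\frac{i_k}{2N+1}$ and $\frac{\pi i_k}{2(2N+1)}$. The sum of $i^{-2}$ over odd $i\ge i_k$ is at most $3/(2i_k)$. Therefore
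\[
\sum_{j\le k}r_j^{-2}\le\frac{3(2N+1)^2}{2i_k}\le\frac{3\pi(2N+1)}{4r_k}\le\frac{9N}{r_k},
\]
and (d) follows.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem \ref{th:layers}]
We take as unknowns $t_k=\sigma_k/\sigma_{k-1}-1$, $1\le k\le N$. For $1\le n\le N$, put
\[
m=2n+d-2,\qquad\alpha=n/m,\qquad\beta=1-\alpha.
\]
In the region of conductivity $\sigma_k$, write the radial factor of the mode of degree $n$ as $u=a_kr^n-\alpha b_kr^{n-m}$. Then $ru'=nr^n(a_k+\beta r^{-m}b_k)$. With $w_k=a_k+\beta r_k^{-m}b_k$, the transmission conditions at $r_k$ read
\begin{equation}\label{rec}
a_{k-1}=a_k+\alpha t_kw_k,\qquad b_{k-1}=b_k+r_k^mt_kw_k.
\end{equation}
The condition at the core holds with $a_N=1$ and $b_N=q\rho^m$, where
\[
q=\frac{\sigma_c-\sigma_N}{\alpha\sigma_c+\beta\sigma_N}=2\xi+\frac{(d-2)\xi^2}{n+(1-\xi)/2},\qquad\xi=\frac{\sigma_c-\sigma_N}{\sigma_c+\sigma_N}\in[-1,1].
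\]
This includes the case $\sigma_c=0$. We regard $\alpha,\beta,q,a_k,b_k,w_k$ as sequences in $n$. It suffices to achieve $b_0=0$: the steps \eqref{rec} are invertible, so no term of $a_0$ can then vanish. For $d=2$ we have $\alpha=\beta=1/2$, and for $d=3$ we have $\alpha,\beta=\frac12\mp\frac14(n+\frac12)^{-1}$. Lemma \ref{lem:norms}(b) therefore gives
\[
\|\alpha\|_{\op}\le1,\qquad\|\beta\|_{\op}\le1,\qquad\|q\|_{\op}\le6.
\]

Define a norm and a closed ball in $\R^N$ by
\[
\|t\|=\Big\|\sum_kt_kr_k^m\Big\|_*=\Big(\sum_kt_k^2r_k^{2d-4}\cot^2\theta_k\Big)^{1/2},\qquad\mathcal B=\{t:\|t\|\le20\rho^{d-1}\}.
\]
This norm does not increase when some components of $t$ are set to zero. Let $t\in\mathcal B$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:norms}(d),
\begin{equation}\label{partial}
\sum_{j\le k}|t_j|\le20\rho^{d-1}r_k^{2-d}\Big(\frac{9N}{r_k}\Big)^{1/2}\le60(N\rho)^{1/2}\Big(\frac\rho{r_k}\Big)^{1/2}\le\frac15\Big(\frac\rho{r_k}\Big)^{1/2}.
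\end{equation}
In particular $|t|_1=\sum_k|t_k|\le1/100$. So the numbers $\sigma_k=\prod_{j\le k}(1+t_j)$ are positive, and they satisfy \eqref{decay}.

From \eqref{rec}, with all summation indices at most $N$,
\[
w_k=1+\beta q(\rho/r_k)^m+\sum_{j>k}t_j\big(\alpha+\beta(r_j/r_k)^m\big)w_j.
\]
Hence $\max_k\|w_k\|_{\op}\le7+2|t|_1\max_k\|w_k\|_{\op}$, and so $\|w_k\|_{\op}\le8$. Next we insert
\[
r_k^mw_k=r_k^m+\alpha r_k^m\sum_{j>k}t_jw_j+\beta b_k
\]
in the second relation of \eqref{rec}. For $0\le l\le N$ this gives $b_l=\sum_{k>l}t_kr_k^m+e_l(t)$, where
\[
e_l(t)=q\rho^m+\alpha\sum_jt_jw_j\sum_{l<k<j}t_kr_k^m+\beta\sum_{k>l}t_kb_k.
\]
Each partial sum of the sequences $t_kr_k^m$ has $\|\cdot\|_*$ norm at most $\|t\|$. With Lemma \ref{lem:norms}(c) we obtain
\[
\|e_l(t)\|_*\le12\rho^{d-1}+8|t|_1\|t\|+|t|_1\max_k\|b_k\|_*.
\]
It follows first that $\max_k\|b_k\|_*\le34\rho^{d-1}$, and then that $\|e_0(t)\|_*\le14\rho^{d-1}$.

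By Lemma \ref{lem:norms}(a), there is a unique $t'\in\R^N$ with $\sum_kt_k'r_k^m=-e_0(t)$. It depends continuously on $t$, and $\|t'\|\le14\rho^{d-1}$. By Brouwer's theorem, $t\mapsto t'$ has a fixed point in $\mathcal B$. At this point $b_0=0$.
\end{proof}

\section{The obstruction for arbitrary coatings}

In this section $d=2$ and $\sigma_c\ne1$. We deduce both parts of Theorem \ref{th:lower} from the following condition.

\begin{lemma}\label{lem:small}
Suppose that $\Omega=B_1$ and $V(\sigma)\le\epsilon$, or that $\Omega\subset B_1$, $\sigma$ is $N$-GPTs vanishing and $\epsilon=2^{-N}$. Then
\begin{equation}\label{small}
|g_p|\le\epsilon e^{4|k|}\ \text{ on }\partial B_2\qquad\text{for all }p=\lambda e^{kz},\quad k\in\CC,\ |\lambda|=1.
\end{equation}
\end{lemma}

\begin{proof}
We have $[p]\le\sum_{n\ge1}\sqrt n\,|k|^n/n!\le e^{2|k|}$. If $g$ contains only powers $z^{-n}$ with $n>l\ge0$, then $|g|\le2^{-l}[g]/\sqrt3$ on $\partial B_2$. The first case now follows from Lemma \ref{lem:energy}.

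In the second case write $p=p_1+p_2$, where $p_1$ is the Taylor polynomial of degree $N$. Then $g_{p_1}$ contains only powers $z^{-n}$ with $n>N$, and $[g_{p_1}]\le e^{2|k|}$. Moreover,
\[
[g_{p_2}]\le[p_2]\le\sum_{n>N}\frac{(2|k|)^n}{n!}\le2^{-N-1}e^{4|k|}.
\]
Adding the two contributions gives \eqref{small}.
\end{proof}

In the next three lemmas we assume that $0\in D$, that $\Omega\subset B_1$, and that \eqref{small} holds with some $0<\epsilon<1$. We put
\[
\delta=\frac6{\log(1/\epsilon)}.
\]

\subsection{Exponential solutions}

For $p$ entire, let $u$ solve \eqref{problem} with $H=\re p$. The current $\sigma\nabla u$, extended by zero to an insulated core, is divergence free in $\CC$. So there is a stream function $v\in H^1_{\rm loc}(\CC)$ with $\nabla v=(\sigma\nabla u)^\perp$. We normalize it so that
\[
f_p:=u+iv=p+g_p\qquad\text{outside }B_1.
\]
In $E$, the function $v$ solves the conductivity equation for $\sigma^*=\sigma/\det\sigma$. If $\sigma_c=0$, then $v$ is constant on $\partial D$.

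The map $p\mapsto f_p$ is real linear, and $f_p=p$ for constant $p$. By the De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT}, with a reflection at $\partial D$ when $\sigma_c=0$, $f_p$ is continuous on $\overline E$. Together with Lemma \ref{lem:energy} they also give
\begin{equation}\label{cont}
\sup_{\overline E\cap\overline{B_2}}|f_p|\le C_\sigma\sup_{B_4}|p|.
\end{equation}
The size of $C_\sigma$ will play no role.

\begin{lemma}\label{lem:count}
Let $p$ be nonconstant, $s\ge2$ and $w\in\CC$. If $|g_p|<|p-w|$ on $\partial B_s$, then the number of solutions of $f_p=w$ in $E\cap B_s$ is at most the number of zeros of $p-w$ in $B_s$, counted with multiplicity.
\end{lemma}

\begin{proof}
Since $\det Df_p=\sigma\nabla u\cdot\nabla u$, the map $f_p$ is quasiregular in $E$. By the Stoilow factorization \cite[Chapter 5]{AIM}, it is a nonconstant holomorphic function composed with an orientation preserving homeomorphism. So it is open and discrete, and its local indices are positive.

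If $\sigma_c=0$, then $f_p(\partial D)$ lies on a horizontal line. Suppose first that $w$ is not on this line, or that $\sigma_c>0$. Only $\partial B_s$ then contributes to the degree of $f_p$ on $E\cap B_s$ at $w$. By Rouch\'e's argument this degree is the number of zeros of $p-w$, and it bounds the number of solutions. If $w$ is on the line, move it slightly off. The number of zeros of $p-w$ does not change, and by openness any finite set of distinct solutions persists.
\end{proof}

For $p=\lambda z$ with $\lambda\ne0$, the lemma applies to every $w$ when $s$ is large. Hence $f_{\lambda z}$ is injective in $E$. By real linearity,
\[
f_{\lambda p}=\lambda F_p+\overline\lambda G_p\quad(\lambda\in\CC),\qquad F_p=\tfrac12(f_p-if_{ip}),\quad G_p=\tfrac12(f_p+if_{ip}).
\]
Let $F,G$ denote these two functions for $p(z)=z$, and set
\[
U=F+\overline G,\qquad W=F-\overline G.
\]
Both $U$ and $W$ are $z+O(1/|z|)$ at infinity. Since $f_{\lambda z}=\re(\lambda U)+i\im(\lambda W)$ for all $\lambda$, and $\sigma^*(\sigma\xi)^\perp=\xi^\perp$, we have
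\begin{equation}\label{CR}
\nabla W=i(\sigma\nabla U)^\perp,\qquad\nabla U=i(\sigma^*\nabla W)^\perp\qquad\text{in }E.
\end{equation}
Thus $U$ and $W$ are harmonic coordinates for $\sigma$ and for $\sigma^*$.

The next lemma is the key step. Injectivity statements of this kind go back to \cite{AN}, and zero-free exponential solutions are central in \cite{AP}. The estimate is a quantitative form of an idea behind the Gleason--Kahane--\.Zelazko theorem \cite{KZ} and its real linear version in \cite{KS}: a functional that vanishes on no exponential is very rigid.

\begin{lemma}\label{lem:schwarz}
The maps $U$ and $W$ are injective in $E$, and $|U-W|\le2\delta$ on $\overline E$.
\end{lemma}

\begin{proof}
Suppose that $U$ or $W$ takes the same value at $x,y\in E$. Then $|F(x)-F(y)|=|G(x)-G(y)|$. So $f_{\lambda z}(x)=f_{\lambda z}(y)$ for some $\lambda$ with $|\lambda|=1$, and hence $x=y$.

Fix $x\in E\cap B_2$. By \eqref{cont}, the functions
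\[
a(k)=\sum_{n\ge0}F_{z^n}(x)\frac{k^n}{n!},\qquad b(k)=\sum_{n\ge0}\overline{G_{z^n}(x)}\,\frac{k^n}{n!}
\]
are entire, and
\[
f_{\lambda e^{kz}}(x)=\lambda a(k)+\overline{\lambda b(k)}.
\]
Let $|k|<1/\delta$ and $|\lambda|=1$. Then $\epsilon e^{4|k|}<e^{-2|k|}\le|e^{kz}|$ on $\partial B_2$. By \eqref{small} and Lemma \ref{lem:count}, $f_{\lambda e^{kz}}(x)\ne0$; for $k=0$ this is trivial. Since $\lambda$ is arbitrary, $|a(k)|\ne|b(k)|$.

Now $a(0)=1$ and $b(0)=0$, so $|b|<|a|$ throughout the disk $|k|<1/\delta$. The Schwarz lemma for $b/a$ gives
\[
|G(x)|=|(b/a)'(0)|\le\delta.
\]
This bound extends to $\overline E\cap\overline{B_2}$ by continuity. It extends to $|z|>2$ by the maximum principle, since $G$ is holomorphic there and vanishes at infinity. Finally, $U-W=2\overline G$.
\end{proof}

\subsection{The resistance of the coating}

We first note that the core, or a fixed part of it, is small in the coordinates $U$ and $W$. More precisely, we choose a domain $D'$ with $0\in D'\subset D$ and a point $w_0$ such that
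\begin{equation}\label{core}
|U-w_0|\le C_0\delta,\qquad|W-w_0|\le C_0\delta\qquad\text{on }\partial D',
\end{equation}
where $C_0$ depends only on $\sigma_c$.

If $\sigma_c=0$, take $D'=D$. On $\partial D$ the function $\im(\lambda W)$ is constant for each $\lambda$, so $W$ is a constant $w_0$ there. Thus \eqref{core} holds with $C_0=2$.

If $\sigma_c>0$, fix $r_0$ with $B_{2r_0}\subset D$ and take $D'=B_{r_0}$, $w_0=W(0)$. In $D$, the maps $U,W$ are harmonic and $|\nabla W|=\sigma_c|\nabla U|$ by \eqref{CR}. The interior gradient estimate gives
\[
|1-\sigma_c|\,|\nabla U|\le|\nabla(U-W)|\le C\delta/r_0\qquad\text{in }D',
\]
with an absolute constant $C$, and \eqref{core} follows.

Put $E'=\CC\setminus\overline{D'}$.

\begin{lemma}\label{lem:area}
Let $\varrho=|U-w_0|$ and let $\psi\in C_c^\infty((C_0\delta,\infty))$ be real. Then
\[
\int_{E'}\psi(\varrho)^2\,\sigma\nabla\varrho\cdot\nabla\varrho\le2\pi\int\psi(s)^2(s+2\delta)\,ds.
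\]
The same holds with $W$ and $\sigma^*$ in place of $U$ and $\sigma$.
\end{lemma}

\begin{proof}
Where $\varrho>0$, write $U-w_0=\varrho e^{i\vartheta}$ and $Z=e^{-i\vartheta}(W-w_0)$. By Lemma \ref{lem:schwarz}, $|Z|\le\varrho+2\delta$. Since $\nabla\varrho=\re(e^{-i\vartheta}\nabla U)$, \eqref{CR} gives
\[
(\sigma\nabla\varrho)^\perp=\im(e^{-i\vartheta}\nabla W)=\nabla\im Z+(\re Z)\nabla\vartheta.
\]
Taking the scalar product with $(\nabla\varrho)^\perp$, we get
\begin{equation}\label{null}
\sigma\nabla\varrho\cdot\nabla\varrho=(\nabla\varrho)^\perp\cdot\nabla\im Z+\frac{\re Z}\varrho\det DU.
\end{equation}
Multiply by $\psi(\varrho)^2$ and integrate over $E'$. The field $\psi(\varrho)^2(\nabla\varrho)^\perp$ is a rotated gradient, hence divergence free. By \eqref{core} it has compact support in $E'\cap\{\varrho>0\}$, where $Z\in H^1_{\rm loc}$. So the first term on the right of \eqref{null} contributes zero.

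For an injective Sobolev map, the area formula \cite{Ha} gives $\int h(U)|\det DU|\le\int_\CC h$ for every Borel function $h\ge0$. We apply it with $h(w)=\psi(s)^2(s+2\delta)/s$, $s=|w-w_0|$, to bound the second term. This proves the first claim. The second follows because \eqref{CR}, \eqref{core} and Lemma \ref{lem:schwarz} are symmetric in $(U,\sigma)$ and $(W,\sigma^*)$.
\end{proof}

It remains to apply Thomson's principle to the flow $J$.

\begin{proof}[Proof of Theorem \ref{th:lower}]
For the bound on $V$, map $\Omega$ conformally onto $B_1$, sending a point of $D$ to $0$. We may assume $V(\sigma)<1$, and we take any $\epsilon\in(V(\sigma),1)$. For the bound on $N$, translate and dilate so that $0\in D$ and $\Omega\subset B_1$, and take $\epsilon=2^{-N}$. These changes preserve $\mathcal E_1$, $\mathcal E_2$ and $\sigma_c$. In both cases \eqref{small} holds, and we must prove $\log(1/\epsilon)\le Ce^{\mathcal E}$.

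The function $\arg(\Phi(z)/z)$ has a smooth single-valued branch on $\overline A$. Extend it to $\phi\in C_c^\infty(\CC)$, and extend $J$ to $\CC\setminus\{0\}$ by $J=x/|x|^2-(\nabla\phi)^\perp$. This field is divergence free and has flux $2\pi$ around the origin. For large $s$,
\begin{equation}\label{flow}
\frac1{2\pi}\int_{E'\cap B_s}\sigma^{-1}J\cdot J\le\mathcal E_1+\log s+C_1,\qquad
\frac1{2\pi}\int_{E'\cap B_s}(\sigma^*)^{-1}J\cdot J\le\mathcal E_2+\log s+C_1,
\end{equation}
where $C_1$ does not depend on the coating. For concentric disks with $\Omega=B_1$ and $\sigma_c=0$, we can take $\phi=0$ and $C_1=0$.

Let $s_1$ be large, $0\le\psi\in C_c^\infty((C_0\delta,s_1))$ and $X(s)=\int_0^s\psi$. With $\varrho=|U-w_0|$, the function $X(\varrho)$ vanishes near $\partial D'$ and equals $\int\psi$ near infinity. Hence
\[
2\pi\int\psi=\int_{E'}\psi(\varrho)\nabla\varrho\cdot J.
\]
The integrand is supported in $B_{s_2}$, where $s_2=s_1+|w_0|+1$. The Cauchy--Schwarz inequality, Lemma \ref{lem:area} and \eqref{flow} give
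\[
\Big(\int\psi\Big)^2\le(\mathcal E_1+\log s_2+C_1)\int\psi(s)^2(s+2\delta)\,ds.
\]
Let $\psi$ increase to $1/(s+2\delta)$ on $(C_0\delta,s_1)$. Then
\[
\log\frac{s_1+2\delta}{(C_0+2)\delta}\le\mathcal E_1+\log s_2+C_1.
\]
Letting $s_1\to\infty$, we find $1/\delta\le(C_0+2)e^{C_1+\mathcal E_1}$. The same argument for $W$ and $\sigma^*$ gives this bound with $\mathcal E_2$. Therefore
\[
\log(1/\epsilon)\le6(C_0+2)e^{C_1}e^{\mathcal E}.
\]
The constant is $24$ when $C_0=2$ and $C_1=0$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
For $\sigma\in\mathcal A_K$ we have $\mathcal E\le K\log R$. For $\sigma\in\mathcal I_K$,
\[
\mathcal E\le\frac{\mathcal E_1+\mathcal E_2}2=\frac1{4\pi}\int_A\Big(\sigma+\frac1\sigma\Big)|J|^2\le\frac12\Big(K+\frac1K\Big)\log R.
\]
In both cases $e^{\mathcal E}\le R^\kappa$, and Theorem \ref{th:lower} applies.
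\end{proof}

For part (ii), translate and dilate so that $\overline{B_2}\subset D$. Let $\gamma$ be the planar conductivity given by Theorem \ref{th:layers} with $\rho=10^{-5}/N$. The order $N$ will be chosen below.

For $r\ge1$, the modes of $\gamma$ have radial factors $r^n+\mu_nr^{-n}$. Here $\mu_n=0$ for $n\le N$, and $|\mu_n|\le1$ for all $n$ by Lemma \ref{lem:energy}. On $\partial B_2$, the eigenvalues of the DtN maps of $\gamma$ and of $1$ have ratios $(1-4^{-n}\mu_n)/(1+4^{-n}\mu_n)$. These differ from $1$ by at most $4^{-N}$. By \eqref{DtN}, the same relative bound holds on $\partial\Omega$:
\begin{equation}\label{Vgamma}
|\langle(\Lambda_\gamma-\Lambda_1)f,f\rangle|\le4^{-N}\langle\Lambda_1f,f\rangle,\qquad f\in H^{1/2}(\partial\Omega).
\end{equation}

\subsection{Anisotropic coatings}

We blow up $B_\rho$ to $D$ by a variant of the power map used in \cite{GV,CV}. The stretching has to be adapted to each layer, since otherwise a factor would be lost in the exponent $\kappa$.

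\begin{proof}[Proof of Theorem \ref{th:main}(ii) for $\mathcal A_K$]
Let $L=\log R$, $\tau_0=\log\rho-1$ and $\mathbb T=\R/2\pi\mathbb Z$. Fix a conformal map $\varphi:D\to B_1$. Write $\varphi(\Phi^{-1}(e^{i\theta}))=e^{i\vartheta_0(\theta)}$, where $\vartheta_0$ is smooth and $\vartheta_0'>0$. Define a bi-Lipschitz map $\Psi$ of $[\tau_0,L]\times\mathbb T$ onto $\overline\Omega\setminus B_\rho$ by
\[
\Psi(\tau,\theta)=\begin{cases}
\Phi^{-1}(e^{\tau+i\theta}),&0\le\tau\le L,\\
\Psi_0(\tau,\theta),&-1\le\tau\le0,\\
e^{\tau+1+i\theta},&\tau_0+1\le\tau\le-1,\\
\rho\,e^{s+is\theta+i(1-s)\vartheta_0(\theta)},&s=\tau-\tau_0\in[0,1].
\end{cases}
\]
Here $\Psi_0$ is a fixed diffeomorphism onto $\overline D\setminus B_1$ with the boundary values required for continuity. To obtain one, take any orientation preserving parametrization of this annulus and correct its two boundary angles by linear interpolation, as in the last line.

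Let $S=(\Psi^{-1})_*\gamma$. Then $S=I$ for $\tau\in[0,L]$, and $S=\gamma(e^{\tau+1})I$ for $\tau\in[\tau_0+1,-1]$. On the two remaining unit intervals, $\Gamma_0^{-1}I\le S\le\Gamma_0I$ with a constant $\Gamma_0\ge2$ that does not depend on $N$. This is because $1/2\le\gamma\le2$ outside the core, and dilations do not affect push-forwards in the plane. Let $\Gamma(\tau)$ equal $1$, $\max\{\gamma,1/\gamma\}$ and $\Gamma_0$ in these three cases. Then
\[
\Gamma^{-1}I\le S\le\Gamma I,\qquad1\le\Gamma\le\Gamma_0.
\]
By \eqref{decay}, $\max\{\gamma(r),1/\gamma(r)\}\le1+(\rho/r)^{1/2}$ for $r>\rho$. Also $\int_\rho^\infty(\rho/r)^{1/2}\,dr/r=2$. Let $K$ be so large that $L'=L-1/K>0$. Then
\begin{equation}\label{length}
\log\frac1\rho\le\int_{\tau_0}^{L'}\Gamma\,d\tau\le\log\frac1\rho+L+2\Gamma_0+1.
\end{equation}
Choose
\[
N=\big\lfloor10^{-5}e^{-L-2\Gamma_0-2}R^K\big\rfloor,\qquad K'=\frac1{L'}\int_{\tau_0}^{L'}\Gamma\,d\tau.
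\]
For large $K$ we have $N\ge1$, and \eqref{length} gives $\Gamma_0\le K'\le K$.

Define an increasing bijection $t:[\tau_0,L]\to[0,L]$ by $t(\tau)=\frac1{K'}\int_{\tau_0}^\tau\Gamma$ for $\tau\le L'$, and $t(\tau)=\tau$ for $\tau\ge L'$. Set
\[
T(\Psi(\tau,\theta))=\Phi^{-1}(e^{t(\tau)+i\theta}),\qquad T(x)=\varphi^{-1}(x/\rho)\ \text{ in }B_\rho,\qquad T(x)=x\ \text{ outside }\Omega.
\]
The pieces match on $\partial B_\rho$ by the choice of $\vartheta_0$. So $T$ is a bi-Lipschitz homeomorphism. It is the identity near $\partial\Omega$ and maps $B_\rho$ conformally onto $D$. Hence $\sigma=T_*\gamma$ equals $\sigma_cI$ in $D$ and $I$ near $\partial\Omega$.

In the conformal coordinates $(t,\theta)$ on $A$, and for $t<L'$, the matrix of $\sigma$ is
\[
h^{-1}QSQ,\qquad Q=\operatorname{diag}(h,1),\quad h=\Gamma/K'\le1.
\]
Its eigenvalues lie between $h/\Gamma=1/K'$ and $\Gamma/h=K'$. Thus $\sigma\in\mathcal A_K$. By invariance under push-forwards and \eqref{Vgamma}, $\sigma$ is $N$-GPTs vanishing and $V(\sigma)\le4^{-N}$.
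\end{proof}

\subsection{Isotropic coatings}

Homogenization makes the GPTs small, but not zero. To restore exact cancellation we use the following nondegeneracy of $\gamma$. Let $\mathcal H_N$ be the space of real harmonic polynomials of degree at most $N$ that vanish at $0$. Let $\mathcal S_N$ be the space of symmetric bilinear forms on $\mathcal H_N$. Its dimension is $\nu=N(2N+1)$.

\begin{lemma}\label{lem:span}
Let $u_H$ denote the solutions of \eqref{problem} for $\gamma$. One of the layers of $\gamma$ contains disks $O_1,\dots,O_\nu$ with disjoint closures such that the forms
\[
(H,H')\mapsto\int_{O_l}\gamma\nabla u_H\cdot\nabla u_{H'},\qquad l=1,\dots,\nu,
\]
are a basis of $\mathcal S_N$.
\end{lemma}

\begin{proof}
Since $\sigma_c\ne1$ and the first GPT vanishes, some layer has conductivity different from $1$. Let $k$ be the smallest index with $\sigma_k\ne1$. For $1\le n\le N$, the complex solution with $H=z^n$ equals $z^n$ for $|z|>r_k$. In the $k$-th layer it is therefore
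\[
u_n=az^n+b_n\overline z^{\,-n},\qquad a=\tfrac12(1+\sigma_k^{-1})\ne0,\quad b_n=\tfrac12(1-\sigma_k^{-1})r_k^{2n}\ne0.
\]
Using $\nabla f\cdot\nabla g=2(\partial f\,\overline\partial g+\overline\partial f\,\partial g)$, we find for $1\le m,n\le N$
\begin{align*}
\nabla u_m\cdot\nabla u_n&=-2mna\big(b_nz^{m-1}\overline z^{\,-n-1}+b_mz^{n-1}\overline z^{\,-m-1}\big),\\
\nabla u_m\cdot\nabla\overline{u_n}&=2mn\big(a^2z^{m-1}\overline z^{\,n-1}+b_mb_nz^{-n-1}\overline z^{\,-m-1}\big).
\end{align*}
Take the first family for $m\le n$, its complex conjugates, and the second family for all $m,n$. These $\nu$ nonzero functions involve pairwise disjoint sets of monomials, so they are linearly independent.

It follows that no nonzero linear functional on $\mathcal S_N$ annihilates all the forms $\nabla u_H(x)\cdot\nabla u_{H'}(x)$ with $x$ in the layer. Choose $\nu$ interior points at which these forms are a basis, and take small disks around them.
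\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii) for $\mathcal I_K$]
Put $K_1=K-1$ and $\kappa_1=(K_1+1/K_1)/2\ge\kappa-1/2$. For large $K$, the previous subsection gives an $N$-GPTs vanishing coating $\sigma=T_*\gamma\in\mathcal A_{\kappa_1}$ with $N\ge cR^\kappa$ and $V(\sigma)\le4^{-N}$. It equals $I$ near $\partial\Omega$. Let $\sigma^{(j)}\in\mathcal I_{K_1}$ be the sequence of Lemma \ref{lem:hom}. For $y\in\R^\nu$ with $|y|\le1/2$, set
\[
\omega_y=1+\sum_ly_l\chi_{T(O_l)},\qquad\mathcal M(y)=M_{\omega_y\sigma}\big|_{\mathcal H_N},\qquad\mathcal M_j(y)=M_{\omega_y\sigma^{(j)}}\big|_{\mathcal H_N}.
\]
By \eqref{green} and \eqref{energy}, the maps $\mathcal M_j$ are Lipschitz, uniformly in $j$. They converge to $\mathcal M$ pointwise, hence uniformly.

We have $\mathcal M(0)=0$. The gradients of the solutions depend continuously on $y$ in $L^2(A)$, so \eqref{green} shows that $\mathcal M$ is differentiable at $0$. After the change of variables $T$, its partial derivatives are the forms in Lemma \ref{lem:span}. Thus $\mathcal L=D\mathcal M(0)$ is invertible.

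Fix $0<\eta\le\min\{1/K,4^{-N-1}\}$ so small that $|y-\mathcal L^{-1}\mathcal M(y)|\le\eta/2$ for $|y|\le\eta$. For large $j$, the map $y\mapsto y-\mathcal L^{-1}\mathcal M_j(y)$ sends the ball $|y|\le\eta$ into itself. By Brouwer's theorem, $\mathcal M_j(y_j)=0$ at some point $y_j$ of this ball.

The coating $\omega_{y_j}\sigma^{(j)}$ is $N$-GPTs vanishing, and it lies in $\mathcal I_K$ because $\eta\le1/K$. By \eqref{DtN} and Lemma \ref{lem:hom},
\[
V(\omega_{y_j}\sigma^{(j)})\le V(\sigma^{(j)})+\eta\big(1+V(\sigma^{(j)})\big)\le2^{-N}
\]
for large $j$. This finishes the proof.
\end{proof}

\section{Concentric disks and balls}

If $D$ and $\Omega$ are concentric disks, the isotropic coating in Theorem \ref{th:main}(ii) can be made of finitely many concentric homogeneous layers. Indeed, $T$ can then be taken radial and piecewise a power of the radius. For large $K$, the matrix $T_*\gamma$ is piecewise constant in the polar frame, with its smaller eigenvalue in the radial direction. So the laminates of Lemma \ref{lem:hom} can be taken concentric. Only the $N$ diagonal GPTs then need correction. The radial functions $\nabla u_n\cdot\nabla\overline{u_n}$, $n\le N$, are linearly independent by the proof of Lemma \ref{lem:span}, so $N$ thin annuli can replace the disks $O_l$. Consequently, no isotropic microstructure improves on concentric layers by more than a constant factor in $N$ or in $\log(1/V)$. We have not estimated the number of layers that this argument uses.

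Theorem \ref{th:layers} also yields a cloak in three dimensions. Let $D=B_1$, $\Omega=B_R$ and $\sigma_c=0$. Let $\gamma$ be the structure of that theorem with $d=3$ and $\rho=10^{-5}/N$. Map the radius $s\in[\rho,R]$ to $r\in[1,R]$ by
\[
\frac1s=\frac1R+\mu(R-r),\qquad\mu=\frac{1/\rho-1/R}{R-1}.
\]
The push-forward of $\gamma$ has radial eigenvalue $\gamma/(\mu r^2)$ and tangential eigenvalue $\gamma\mu s^2$. Both lie in $[1/(CN),CN]$, with $C=C(R)$. Outside $B_1$, the modes of $\gamma$ have radial factors $s^n+\mu_ns^{-n-1}$, where $\mu_n=0$ for $n\le N$, and $|\mu_n|\le1$ by positivity of the energy in $B_1$. The visibility is therefore $O(R^{-2N})$. So for large $K$, eigenvalues in $[1/K,K]$ suffice for a visibility of at most $e^{-cK}$ in three dimensions. We do not claim that this rate is optimal, since the argument of Section 5 uses stream functions and is confined to the plane.

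\end{document}
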